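\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Quad}{\mathit{Quad}(\C,Ab)}
\newcommand{\QUAD}{\mathit{QUAD}(\C,Ab)}
\newcommand{\QMod}{\mathit{QMod}^E_{\C}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The classification of quadratic functors]{A short proof of the
classification of quadratic functors on pointed categories}
\author{Claude}
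\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartl and Vespa showed that quadratic functors from a pointed algebraic theory
$\C$ to abelian groups are equivalent to certain diagrams, called quadratic
$\C$-modules. The equivalence comes from an adjunction which exists on every
pointed category with finite sums, and it extends to categories with a small
regular projective generator.

We give a short, self-contained proof of all three statements. It rests on a
four-term formula, valid for every natural map $F(X\vee Y)\to B(X,Y)$ with $B$
bilinear, which allows us to write down the inverse of the unit of the
adjunction.
\vspace{.3cm}

\noindent\textit{Mathematics Subject Classification:} 18A25; 18A40; 18C10
\vspace{.3cm}

\noindent\textit{Keywords:} quadratic functors; cross-effects; quadratic tensor
product; algebraic theory
\end{abstract}

\maketitle

Cross-effects go back to Eilenberg and Mac Lane \cite{EML}. They measure the
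failure of a functor to be additive, and a functor is quadratic when its third
cross-effect vanishes. If the objects of a pointed category $\C$ are the finite
sums of copies of one object $E$, the values of a quadratic functor
$F\colon\C\to Ab$ are assembled from two groups, $M_e=F(E)$ and
$M_{ee}=cr_2F(E,E)$. To classify such functors is to find the operations which
link these groups and the relations which they obey. This was done by Baues
\cite{Baues} for free modules over a ring, by Baues and Pirashvili \cite{BP} for
free groups, by Pirashvili \cite{Pira} for finite pointed sets, and by Hartl and
Vespa \cite{HV} in general. The general answer is a diagram
\[
T_{11}(cr_2U)(E,E)\otimes_\Lambda M_e\xrightarrow{\ \hat H\ }M_{ee}
\xrightarrow{\ T\ }M_{ee}\xrightarrow{\ P\ }M_e ,
\]
called a \emph{quadratic $\C$-module}; see Definition \ref{def:module}.

In this paper we give a new proof of the main theorem of Hartl and Vespa
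(\cite[Theorem 7.1]{HV}, Theorem \ref{thm:main} below). It has three parts. On
any pointed category with finite sums, the functor which assigns to $F$ its
quadratic $\C$-module has a left adjoint, the \emph{quadratic tensor product}
$M\mapsto-\otimes M$. On a theory, this adjunction is an equivalence. When $E$ is
a small regular projective generator, it restricts to an equivalence on the
functors which preserve filtered colimits and $E$-saturated coequalizers.

We know of two earlier proofs. The original one computes a ringoid of projective
generators, applies the Gabriel--Popescu theorem, and then determines the
cross-effect of a push-out of functors. It uses an isomorphism
$T_{11}cr_2F\cong cr_2T_2F$, which is quoted in \cite[Theorem 2.5]{HV} from other
work. A considerably shorter route to the equivalence for theories was found by
Xantcha \cite{X}. He defines a labyrinth category by seven axioms, shows with a
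combinatorial deviation formula that additive functors on it classify all
functors on the theory, and then extracts a presentation of its quotient in
degree two. He also proves an extension theorem for categories with a small
regular projective generator. His classification covers all degrees and all
abelian target categories; ours concerns only the theorem of Hartl and Vespa.

The proof given here needs no auxiliary category and no Morita theory, and no
formula has to be checked for compatibility with composition. The group
$X\otimes M$ is given by generators and three relations, so it is visibly
functorial and the adjunction is immediate. The real question is whether the
relations cause $M$ to collapse. We show that they do not by writing down maps
\[
\lambda\colon E\otimes M\to M_e,\qquad \kappa\colon (E\vee E)\otimes M\to M_{ee}.
\]
That these maps respect the relations follows from the axioms of $M$ and from one
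lemma (Lemma \ref{lm:exp}), which expands a natural map $F(X\vee Y)\to B(X,Y)$ by
bilinearity of $B$. The same lemma shows that a quadratic functor satisfies the
axioms. The rest is formal.

The definitions are those of \cite{HV}, and so is the plan of comparing two
quadratic functors on $E$, then on the cross-effect, then on saturated
presentations (Lemma \ref{lm:detect}). Quadratic tensor products given by
generators and relations originate in \cite{Baues,BP}. Formulas like that of
Lemma \ref{lm:exp}(b) occur as composition laws in \cite[Section 4]{HV} and
\cite[Section 6]{X}, where they are identities between operations on quadratic
functors. Our contribution is to prove the formula directly for an arbitrary
functor $F$, and to apply it to the standard projective functor $U$, where it
says precisely that $\kappa$ respects the one difficult relation. No result of
the cited papers is used in the proof. Numbered references to \cite{HV} are to
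the arXiv version.

\tableofcontents

\section{Polynomial functors}

\subsection{Cross-effects and Taylorisation}
We fix a locally small category $\C$ with a null object $0$ and finite sums
$\vee$, and an object $E$ of $\C$. Unless otherwise stated, functors go from $\C$
to $Ab$ and are \emph{reduced}, that is, $F(0)=0$; bifunctors are reduced in each
variable. We write $f_*$ for $F(f)$. The injections and retractions of $X\vee Y$
are $i_1,i_2$ and $r_1,r_2$, the switch is $\tau\colon X\vee Y\to Y\vee X$, and
$(f,g)\colon X\vee Y\to Z$ is the morphism with components $f$ and $g$. We put
$\nabla=(1,1)$. For $S\subset\{1,\dots,n\}$, the morphism
$\nabla_S\colon X^{\vee n}\to X$ is the identity on the summands indexed by $S$
and zero on the others; $\nabla_j$ means $\nabla_{\{j\}}$.

The second cross-effect of $F$ is the subgroup
$cr_2F(X,Y)=F(X|Y)=\ker r_{1*}\cap\ker r_{2*}$ of $F(X\vee Y)$. The map
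\[
\rho=1-(i_1r_1)_*-(i_2r_2)_*\colon F(X\vee Y)\to F(X|Y)
\]
is a natural retraction which commutes with $\tau_*$, and
\begin{equation}\label{eq:split}
F(X\vee Y)\cong F(X)\oplus F(Y)\oplus F(X|Y).
\end{equation}
The functor $F$ is \emph{linear} if $cr_2F=0$. It then takes finite sums to direct
sums, so that $F(\nabla_S)=\sum_{j\in S}F(\nabla_j)$. A bifunctor is
\emph{bilinear} if it is linear in each variable. The functor $F$ is
\emph{quadratic} if $cr_3F(X,Y,Z)=cr_2(F(-|Z))(X,Y)$ vanishes, that is, by
symmetry, if $cr_2F$ is bilinear. The category of quadratic functors is denoted by
$\Quad$.

For $n=2,3$ we put
\[
d_n=\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}(\nabla_S)_*\colon
F(X^{\vee n})\to F(X).
\]
Expanding the right-hand sides, one finds
\begin{equation}\label{eq:d}
\begin{aligned}
d_2&=\nabla_*-r_{1*}-r_{2*}=\nabla_*\rho,\\
d_3&=d_2\circ\big((\nabla\vee1)_*-(r_1\vee1)_*-(r_2\vee1)_*\big).
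\end{aligned}
\end{equation}
The next lemma is standard.

\begin{lm}\label{lm:taylor}
A functor $F$ is linear if and only if $d_2=0$ for all $X$, and quadratic if and
only if $d_3=0$ for all $X$. Hence $T_1F=\coker d_2$ is linear, $T_2F=\coker d_3$
is quadratic, and every natural map from $F$ to a linear (resp.\ quadratic) functor
factors through $T_1F$ (resp.\ $T_2F$).
\end{lm}

\begin{proof}
Let $p_S$ be the endomorphism of $X_1\vee\dots\vee X_n$ which keeps the summands
indexed by $S$ and kills the others. Then $cr_nF(X_1,\dots,X_n)$ is the image of
$e_n=\sum_S(-1)^{n-|S|}p_{S*}$. Indeed $e_2=\rho$, and
$e_3=(1-p_{13*}-p_{23*})(1-p_{12*}-p_{3*})$ is the composite of the two retractions
which define $cr_3F$. We have $d_n=(\nabla_{\{1,\dots,n\}})_*e_n$ when all $X_j$
equal $X$, and $e_n=d_n(i_1\vee\dots\vee i_n)_*$ for $X=X_1\vee\dots\vee X_n$. So
$d_n$ vanishes identically if and only if $e_n$ does. The last assertion follows
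because $d_n$ is natural in $X$ and in $F$.
\end{proof}

In the same way, dividing a bifunctor $B$ by the images of $d_2$ in both variables
gives its universal bilinear quotient $t_{11}\colon B\to T_{11}B$.

\subsection{The standard projective functor}\label{sec:U}
Let $U(X)$ be the free abelian group on $\C(E,X)$, modulo the zero morphism.
Composition makes $\Lambda=U(E)$ a ring, which acts from the right on $U$ by
natural endomorphisms, and hence on $T_1U$, $T_2U$ and $T_{11}cr_2U$. The image of
$d_2$ in $\Lambda$ is stable under composition on both sides, so $\Lb=T_1U(E)$ is
a quotient ring of $\Lambda$. We use the same letter for a morphism $E\to X$ and
for its classes in $U(X)$, $T_1U(X)$ and $T_2U(X)$.

Lemma \ref{lm:taylor} has two consequences which we shall use.
\begin{enumerate}
\item[(Y1)] For any $F$, the group $F(E)$ is a $\Lambda$-module by
$\alpha a=\alpha_*a$. For $a\in F(E)$, the natural map $U\to F$,
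$f\mapsto f_*a$, factors through $T_2U$ if $F$ is quadratic, and through $T_1U$ if
$F$ is linear.
\item[(Y2)] If $B$ is bilinear and $m\in B(E,E)$, then
$f\otimes g\mapsto B(f,g)m$ is a well defined natural map
$T_1U(X)\otimes T_1U(Y)\to B(X,Y)$; apply (Y1) in each variable. In particular
$B(E,E)$ is a $\Lb\otimes\Lb$-module by $(\alpha\otimes\beta)m=B(\alpha,\beta)m$.
\end{enumerate}

\subsection{The expansion lemma}
In the following lemma $F$ need not be polynomial.

\begin{lm}\label{lm:exp}
Let $B$ be a bilinear bifunctor. Then $X\mapsto B(X,X)$ is quadratic. Moreover, let
$F$ be a functor and let $h\colon F(X\vee Y)\to B(X,Y)$ be a homomorphism, natural
in $X$ and $Y$. Then:
\begin{enumerate}
\item[(a)] $h\circ d_3=0$ on $F((X\vee Y)^{\vee3})$;
\item[(b)] for $u,v\colon E\to X\vee Y$ and $z\in F(E\vee E)$,
\begin{align*}
h\big((u,v)_*z\big)={}&h\big((ur_1)_*z\big)+h\big((vr_2)_*z\big)\\
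&+B(r_1u,r_2v)\,h(z)+B(r_1v,r_2u)\,h(\tau_*z).
\end{align*}
\end{enumerate}
\end{lm}

\begin{proof}
Identify $(X\vee Y)^{\vee n}$ with $X^{\vee n}\vee Y^{\vee n}$ by reordering the
summands. Then $\nabla_S$ becomes $\nabla_S\vee\nabla_S$, and naturality and
bilinearity give
\begin{equation}\label{eq:exp}
h\circ(\nabla_S)_*=B(\nabla_S,\nabla_S)\circ h,\qquad
B(\nabla_S,\nabla_S)=\sum_{j,k\in S}B(\nabla_j,\nabla_k).
\end{equation}

Take $n=3$. In $\sum_S(-1)^{3-|S|}B(\nabla_S,\nabla_S)$ the coefficient of
$B(\nabla_j,\nabla_k)$ is $\sum_{S\supset\{j,k\}}(-1)^{3-|S|}$, which is zero since
$\{j,k\}\neq\{1,2,3\}$. This proves (a), and for $X=Y$ it proves that $d_3$
vanishes for the functor $X\mapsto B(X,X)$.

Take $n=2$ and $S=\{1,2\}$. Since $(u,v)=\nabla(u\vee v)$, formula \eqref{eq:exp}
and naturality give
\[
h\big((u,v)_*z\big)=\sum_{j,k\in\{1,2\}}
h\big((\nabla_j\vee\nabla_k)_*(u\vee v)_*z\big).
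\]
The morphism $\nabla_j\vee\nabla_k$ keeps the $j$-th copy of $X$ and the $k$-th copy
of $Y$. For $(j,k)=(1,1),(2,2),(1,2),(2,1)$, its composite with $u\vee v$ is
therefore
\[
ur_1,\qquad vr_2,\qquad r_1u\vee r_2v,\qquad (r_1v\vee r_2u)\tau,
\]
respectively. Applying naturality to the last two terms gives (b).
\end{proof}

\section{Quadratic $\C$-modules}

In this section we recall the algebraic data of \cite[Section 5]{HV} and check that
every quadratic functor provides such data.

\subsection{Definition}
A \emph{symmetric} $\Lb\otimes\Lb$-module is a left $\Lb\otimes\Lb$-module with an
additive involution $T$ such that
$T((\alpha\otimes\beta)m)=(\beta\otimes\alpha)Tm$. Put $B_U=T_{11}(cr_2U)$ and
\[
h_U=t_{11}\rho\colon U(X\vee Y)\to B_U(X,Y).
\]
This map is natural, surjective and right $\Lambda$-linear. The group $B_U(E,E)$ is
a symmetric module, with
\[
(\alpha\otimes\beta)h_U(\xi)=h_U((\alpha\vee\beta)\xi),\qquad
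Th_U(\xi)=h_U(\tau\xi),
\]
and this structure commutes with the right action of $\Lambda$. From now on
$\alpha,\beta$ denote endomorphisms of $E$, and $\xi$ a morphism $E\to E\vee E$.

\begin{defi}[{\cite[Definitions 5.1 and 5.3]{HV}}]\label{def:module}
A \emph{quadratic $\C$-module} $M$ relative to $E$ consists of
\begin{itemize}
\item a left $\Lambda$-module $M_e$;
\item a symmetric $\Lb\otimes\Lb$-module $M_{ee}$, with involution $T$;
\item a homomorphism $P\colon M_{ee}\to M_e$ such that $PT=P$ and
$P((\alpha\otimes\alpha)m)=\alpha Pm$;
\item a morphism of symmetric $\Lb\otimes\Lb$-modules
$\hat H\colon B_U(E,E)\otimes_\Lambda M_e\to M_{ee}$.
\end{itemize}
With the notation $H(\xi,a)=\hat H(h_U(\xi)\otimes a)$, one requires for $a\in M_e$
and $m\in M_{ee}$ that
\begin{align}
(\nabla\xi)a&=(r_1\xi)a+(r_2\xi)a+PH(\xi,a),\tag{QM1}\label{QM1}\\
H(\xi,Pm)&=(r_1\xi\otimes r_2\xi)(m+Tm).\tag{QM2}\label{QM2}
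\end{align}
A morphism is a pair $\varphi=(\varphi_e,\varphi_{ee})$ of module maps commuting
with $T$, $P$ and $\hat H$. The resulting category is $\QMod$.
\end{defi}

Since $h_U$ is onto, commuting with $\hat H$ is the same as commuting with $H$.

\subsection{The quadratic $\C$-module of a quadratic functor}

\begin{prop}\label{prop:S2}
There is a functor $\bS_2\colon\Quad\to\QMod$ which sends $F$ to $M_e=F(E)$,
$M_{ee}=F(E|E)$, with
\begin{gather*}
\alpha a=\alpha_*a,\qquad(\alpha\otimes\beta)m=(\alpha\vee\beta)_*m,\\
Tm=\tau_*m,\qquad Pm=\nabla_*m,\qquad H(\xi,a)=\rho(\xi_*a).
\end{gather*}
For $u,v\colon E\to E\vee E$ and $m\in F(E|E)$ one has
\begin{equation}\label{eq:rho}
\rho\big((u,v)_*m\big)=(r_1u\otimes r_2v)m+(r_1v\otimes r_2u)Tm.
\end{equation}
\end{prop}

\begin{proof}
The module structures exist by (Y1) and (Y2). The conditions on $T$ and $P$ come
from $\tau^2=1$, $\tau(\alpha\vee\beta)=(\beta\vee\alpha)\tau$,
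$\nabla\tau=\nabla$ and $\nabla(\alpha\vee\alpha)=\alpha\nabla$.

For $a\in F(E)$, the natural map $f\mapsto f_*a$ induces a map $cr_2U\to cr_2F$,
which factors through $B_U$ since $cr_2F$ is bilinear. It sends $h_U(\xi)$ to
$\rho(\xi_*a)$. This expression is additive in $a$, and
$(\xi\alpha)_*a=\xi_*(\alpha a)$, so $\hat H$ is well defined. It is a morphism of
symmetric modules because $\rho$ commutes with $(\alpha\vee\beta)_*$ and $\tau_*$.

Axiom \eqref{QM1} is the identity $d_2=\nabla_*\rho$ applied to $\xi_*a$. Formula
\eqref{eq:rho} is Lemma \ref{lm:exp}(b) for $B=cr_2F$, $h=\rho$ and $z=m$, since
$r_{1*}m=r_{2*}m=0$. For $u=v=\xi$ it gives \eqref{QM2}, since
$(\xi,\xi)=\xi\nabla$. All of this is natural in $F$.
\end{proof}

This is the functor $\bS_2$ of \cite[Section 5.3]{HV}.

\section{Quadratic tensor product}

The aim of this section is to show that $-\otimes M$ is the quadratic functor
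freely generated by $M$, and that $M$ can be recovered from it. Until Section
\ref{sec:pres} there is no hypothesis on $E$.

\subsection{Definition and universal property}

\begin{defi}\label{def:tensor}
For $M\in\QMod$ and $X\in\C$, consider the group
\[
W(X)=\big(T_2U(X)\otimes_\Lambda M_e\big)\oplus
\big((T_1U(X)\otimes T_1U(X))\otimes_{\Lambda\otimes\Lambda}M_{ee}\big).
\]
Write $f\otimes a$ and $[f,g]\otimes m$, with $f,g\in\C(E,X)$, for the generators
of its two summands. The \emph{quadratic tensor product} $X\otimes M$ is the
quotient of $W(X)$ by the relations
\begin{align}
[f,g]\otimes m&=[g,f]\otimes Tm,\tag{R1}\label{R1}\\
[f,f]\otimes m&=f\otimes Pm,\tag{R2}\label{R2}\\
(f,g)\xi\otimes a&=fr_1\xi\otimes a+gr_2\xi\otimes a+[f,g]\otimes H(\xi,a).
\tag{R3}\label{R3}
\end{align}
\end{defi}

This is the push-out of \cite[Definition 6.2]{HV}, written as a quotient of a direct
sum: \eqref{R1} forms the $\mathfrak S_2$-coinvariants of the second summand, and
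\eqref{R2} and \eqref{R3} are the identifications made by the push-out.

The construction is functorial in $X$ and in $M$. The operator $d_3$ vanishes on the
first summand of $W$ by the definition of $T_2$, and on the second by Lemma
\ref{lm:exp}. So $-\otimes M$ is quadratic, and we have a functor
\[
\bT_2\colon\QMod\to\Quad,\qquad \bT_2M=-\otimes M.
\]

\begin{prop}\label{prop:adj}
The functor $\bT_2$ is left adjoint to $\bS_2$. The unit
$\eta\colon M\to\bS_2\bT_2M$ is given by
\[
\eta_e(a)=1\otimes a,\qquad \eta_{ee}(m)=[i_1,i_2]\otimes m .
\]
\end{prop}

\begin{proof}
The element $\eta_{ee}(m)$ lies in the cross-effect since $r_1i_2=0$ and
$r_2i_1=0$. We have
\begin{equation}\label{eq:gen}
f\otimes a=f_*\eta_e(a),\qquad [f,g]\otimes m=(f,g)_*\eta_{ee}(m).
\end{equation}
The maps $\eta_e$ and $\eta_{ee}$ are module maps because the tensor products in $W$
are taken over $\Lambda$ and $\Lambda\otimes\Lambda$. They commute with $T$ by
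\eqref{R1}, with $P$ by \eqref{R2} for $f=1$, and with $H$ by \eqref{R3} for $f=i_1$,
$g=i_2$. So $\eta$ is a morphism, natural in $M$.

Let $F$ be quadratic and let $\varphi\colon M\to\bS_2F$ be a morphism. By
\eqref{eq:gen}, a natural map $\theta\colon-\otimes M\to F$ satisfies
$\bS_2(\theta)\eta=\varphi$ if and only if
\[
\theta(f\otimes a)=f_*\varphi_e(a),\qquad
\theta([f,g]\otimes m)=(f,g)_*\varphi_{ee}(m).
\]
These formulas define a natural map $W\to F$ by (Y1) and (Y2), because
$(f,g)=\nabla(f\vee g)$ and $\varphi_e,\varphi_{ee}$ are module maps. This map
respects \eqref{R1} since $(f,g)=(g,f)\tau$ and $\varphi$ commutes with $T$. It
respects \eqref{R2} since $(f,f)=f\nabla$ and $\varphi$ commutes with $P$. To see
that it respects \eqref{R3}, apply $(f,g)_*$ to the equality
$\rho(\xi_*\varphi_e(a))=\varphi_{ee}H(\xi,a)$. Thus $\theta$ exists and is unique.
\end{proof}

\subsection{Computation of $E\otimes M$ and of the cross-effect}
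We come to the main point.

\begin{prop}\label{prop:unit}
For every $M\in\QMod$, the unit $\eta\colon M\to\bS_2\bT_2M$ is an isomorphism.
\end{prop}

\begin{proof}
\emph{The map $\eta_e$.} We claim that there is a homomorphism
$\lambda\colon E\otimes M\to M_e$ with
\[
\lambda(\alpha\otimes a)=\alpha a,\qquad
\lambda([\alpha,\beta]\otimes m)=P((\alpha\otimes\beta)m).
\]
The second formula is well defined on the second summand of $W(E)$, because $M_{ee}$
is a $\Lb\otimes\Lb$-module. For the first we need the image of $d_3$ in $\Lambda$
to annihilate $M_e$. By \eqref{QM1}, we have
$d_2(x)a=P\hat H(h_U(x)\otimes a)$ for all $x\in U(E\vee E)$. Since $B_U$ is linear
in its first variable, $h_U$ kills the image of
$(\nabla\vee1)_*-(r_1\vee1)_*-(r_2\vee1)_*$. By \eqref{eq:d}, this is what we need.
The three relations are respected:
\begin{itemize}
\item \eqref{R1}, because
$P((\alpha\otimes\beta)m)=PT((\alpha\otimes\beta)m)=P((\beta\otimes\alpha)Tm)$;
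\item \eqref{R2}, because $P((\alpha\otimes\alpha)m)=\alpha Pm$;
\item \eqref{R3}, by \eqref{QM1} for the morphism $(\alpha\vee\beta)\xi$, because
$H((\alpha\vee\beta)\xi,a)=(\alpha\otimes\beta)H(\xi,a)$.
\end{itemize}
Clearly $\lambda\eta_e=1$. Also $\eta_e\lambda=1$, since
$\alpha\otimes a=1\otimes\alpha a$ and, by \eqref{R2},
\[
[\alpha,\beta]\otimes m=[1,1]\otimes(\alpha\otimes\beta)m
=1\otimes P((\alpha\otimes\beta)m).
\]

\emph{The map $\eta_{ee}$.} We claim that there is a homomorphism
$\kappa\colon(E\vee E)\otimes M\to M_{ee}$ such that, for $u,v\colon E\to E\vee E$,
\[
\kappa(u\otimes a)=H(u,a),\qquad
\kappa([u,v]\otimes m)=(r_1u\otimes r_2v)m+(r_1v\otimes r_2u)Tm .
\]
The first formula is well defined on $T_2U(E\vee E)\otimes_\Lambda M_e$, because
$h_U$ is right $\Lambda$-linear and $h_Ud_3=0$ by Lemma \ref{lm:exp}(a). The second
involves $u$ and $v$ only through the maps $r_{k*}\colon T_1U(E\vee E)\to\Lb$, and it
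is balanced over $\Lambda\otimes\Lambda$ because $M_{ee}$ is symmetric. So $\kappa$
is defined on $W(E\vee E)$. The three relations are respected:
\begin{itemize}
\item \eqref{R1}, because $T^2=1$;
\item \eqref{R2}, because $(r_1u\otimes r_2u)(m+Tm)=H(u,Pm)$ by \eqref{QM2};
\item \eqref{R3}, by Lemma \ref{lm:exp}(b) for $F=U$, $h=h_U$ and $z=\xi$. Indeed,
applying $\hat H(-\otimes a)$ to that formula gives
\begin{align*}
H((u,v)\xi,a)={}&H(ur_1\xi,a)+H(vr_2\xi,a)\\
&+(r_1u\otimes r_2v)H(\xi,a)+(r_1v\otimes r_2u)TH(\xi,a),
\end{align*}
and the second line is $\kappa([u,v]\otimes H(\xi,a))$.
\end{itemize}
We have $\kappa\eta_{ee}(m)=(1\otimes1)m+(0\otimes0)Tm=m$, so $\eta_{ee}$ is
injective. Finally $\eta_{ee}\kappa=\rho$ on $(E\vee E)\otimes M$. On $u\otimes a$
this says that $\eta$ commutes with $H$. On
$[u,v]\otimes m=(u,v)_*\eta_{ee}(m)$ it is formula \eqref{eq:rho} for the quadratic
functor $-\otimes M$, since $\eta_{ee}$ is a morphism of symmetric modules. Hence
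$\eta_{ee}$ maps onto the image of $\rho$, which is the cross-effect.
\end{proof}

\subsection{Filtered colimits and saturated coequalizers}\label{sec:pres}
The object $E$ is \emph{small} if $\C(E,-)$ preserves filtered colimits,
\emph{regular projective} if $\C(E,-)$ takes regular epimorphisms to surjections,
and a \emph{generator} if every object receives a regular epimorphism from a sum of
copies of $E$. A coequalizer
\begin{equation}\label{eq:coeq}
X_1\overset{\partial_0}{\underset{\partial_1}{\rightrightarrows}}X_0
\xrightarrow{\ q\ }X
\end{equation}
is \emph{$E$-saturated} if any two morphisms $f_0,f_1\colon E\to X_0$ with
$qf_0=qf_1$ are of the form $\partial_0f,\partial_1f$ for a single
$f\colon E\to X_1$. It is \emph{$E$-free} if $X_0$ and $X_1$ are sums of copies of
$E$.

\begin{prop}\label{prop:pres}
Let $E$ be small and regular projective. For $M\in\QMod$, the functor $-\otimes M$
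preserves filtered colimits and $E$-saturated coequalizers. So does
$T_1U(-)\otimes_\Lambda N$, for every $\Lambda$-module $N$.
\end{prop}

\begin{proof}
Let $A(X)$ be the free abelian group on the symbols $f\otimes a$ and
$[f,g]\otimes m$. We obtain $X\otimes M$ from it by imposing the following
relations:
\begin{itemize}
\item additivity in $a$ and in $m$;
\item $f\alpha\otimes a=f\otimes\alpha a$ and
$[f\alpha,g\beta]\otimes m=[f,g]\otimes(\alpha\otimes\beta)m$, which in particular
kill the symbols containing a zero morphism;
\item $d_3\zeta\otimes a=0$ for $\zeta\colon E\to X^{\vee3}$, and
$[d_2\zeta,g]\otimes m=0=[g,d_2\zeta]\otimes m$ for $\zeta\colon E\to X^{\vee2}$,
these expressions being expanded linearly;
\item \eqref{R1}, \eqref{R2} and \eqref{R3}.
\end{itemize}
Each relation depends naturally on one or two morphisms $E\to X^{\vee l}$, and on
parameters which do not involve $X$. Thus $-\otimes M=\coker(R\to A)$, where $R$ and
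$A$ are direct sums of (non-reduced) functors of the form
\[
X\mapsto\Z\big[\C(E,X^{\vee l_1})\times\dots\times\C(E,X^{\vee l_k})\big],
\]
with all $l_j=1$ in the case of $A$. These functors preserve filtered colimits,
because $E$ is small, $X\mapsto X^{\vee l}$ preserves colimits, and finite products
of sets commute with filtered colimits. Hence so does $-\otimes M$.

Let \eqref{eq:coeq} be $E$-saturated. Each $q^{\vee l}$ is the coequalizer of
$\partial_0^{\vee l}$ and $\partial_1^{\vee l}$. So, by regular projectivity, $R(q)$
and $A(q)$ are onto. By saturation, two symbols with the same image under $q$ are
the images under $\partial_0$ and $\partial_1$ of a single symbol. Hence the kernel
of $A(q)$ is the image of $A(\partial_0)-A(\partial_1)$. It follows that
$X\otimes M$ is the quotient of $A(X_0)$ by this image together with the image of
$R(X_0)$. That quotient is the coequalizer of
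$X_1\otimes M\rightrightarrows X_0\otimes M$.

The functor $T_1U(-)\otimes_\Lambda N$ has a presentation of the same kind, so the
same proof applies to it.
\end{proof}

\section{Equivalence between quadratic functors and quadratic $\C$-modules}

\subsection{The main theorem}
We first recall the linear case. For a linear functor $F$ let $\bS_1F=F(E)$, and for
a $\Lb$-module $N$ let $\bT_1N=T_1U(-)\otimes_{\Lb}N$. By (Y1), $\bT_1$ is left
adjoint to $\bS_1$. Let $I_1N$ be the quadratic $\C$-module with $M_e=N$ and
$M_{ee}=0$.

We write $\C=\langle E\rangle_\C$ if every object of $\C$ is isomorphic to a finite
sum of copies of $E$. We denote by $\QUAD$ the full subcategory of $\Quad$ formed by
the functors which preserve filtered colimits and $E$-saturated coequalizers.

\begin{thm}[Hartl--Vespa]\label{thm:main}
Let $\C$ be a pointed category with finite sums and let $E$ be an object of $\C$.
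\begin{enumerate}
\item[(A)] The functor $\bT_2\colon\QMod\to\Quad$ is left adjoint to $\bS_2$. This
adjunction extends that of $\bT_1$ and $\bS_1$: one has $\bS_2F=I_1\bS_1F$ for
linear $F$, and $T_1(\bT_2I_1N)\cong\bT_1N$ for every $\Lb$-module $N$.
\item[(B)] If $\C=\langle E\rangle_\C$, then $\bT_2$ and $\bS_2$ are adjoint
equivalences.
\item[(C)] If $\C$ has sums and $E$ is a small regular projective generator, then
$\bT_2$ takes values in $\QUAD$, and $\bT_2$ and $\bS_2$ restrict to adjoint
equivalences between $\QMod$ and $\QUAD$.
\end{enumerate}
In cases \textup{(B)} and \textup{(C)} one has moreover $\bT_2I_1\cong\bT_1$.
\end{thm}

The proof needs one more lemma, for which compare \cite[Lemma 6.22 and Proposition
6.25]{HV}.

\begin{lm}\label{lm:detect}
Let $\theta\colon G\to F$ be a natural map of quadratic functors such that
$\bS_2(\theta)$ is an isomorphism.
\begin{enumerate}
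\item The map $\theta$ is an isomorphism on finite sums of copies of $E$.
\item Suppose that $\C$ has sums, that $E$ is a generator, and that $G$ and $F$
preserve filtered colimits and $E$-saturated $E$-free coequalizers. Then $\theta$ is
an isomorphism.
\end{enumerate}
\end{lm}

\begin{proof}
By \eqref{eq:split} and the bilinearity of $cr_2F$, we have
\[
F(E^{\vee n}\vee E)\cong F(E^{\vee n})\oplus F(E)\oplus F(E|E)^{\oplus n},
\]
naturally in $F$. This gives (1) by induction on $n$.

For (2), any sum of copies of $E$ is the filtered colimit of its finite subsums, so
$\theta$ is an isomorphism on it. It remains to exhibit an arbitrary object $X$ as an
$E$-saturated $E$-free coequalizer. Choose a regular epimorphism
$q\colon X_0\to X$, where $X_0$ is a sum of copies of $E$. Let $X_1$ be the sum of
copies of $E$ indexed by the pairs $f_0,f_1\colon E\to X_0$ with $qf_0=qf_1$, and let
$\partial_k\colon X_1\to X_0$ have components $f_k$. Then $q\partial_0=q\partial_1$,
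and the saturation condition holds by construction. Now $q$ is the coequalizer of
some pair $s,t\colon Y\to X_0$. If $w\partial_0=w\partial_1$, then $wsy=wty$ for all
$y\colon E\to Y$. Hence $ws=wt$, as $E$ is a generator, and $w$ factors uniquely
through $q$. So $q$ is the coequalizer of $\partial_0$ and $\partial_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The adjunction is Proposition \ref{prop:adj}, and $\bS_2F=I_1\bS_1F$ is clear for
linear $F$. The functor $\bT_2I_1N$ is the quotient of $T_2U(-)\otimes_\Lambda N$ by
the relations \eqref{R3}, which here read $d_2((f\vee g)\xi)\otimes a=0$. They become
trivial after linearization, so $T_1(\bT_2I_1N)\cong T_1U(-)\otimes_\Lambda N=\bT_1N$.
This proves (A).

The unit $\eta$ is an isomorphism by Proposition \ref{prop:unit}. Let
$\epsilon_F\colon\bT_2\bS_2F\to F$ be the counit. Since
$\bS_2(\epsilon_F)\,\eta_{\bS_2F}=1$, the morphism $\bS_2(\epsilon_F)$ is an
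isomorphism as well. Now (B) follows from Lemma \ref{lm:detect}(1), and (C) from
Proposition \ref{prop:pres} and Lemma \ref{lm:detect}(2).

Finally $\bS_2\bT_1N\cong I_1N$, and in case (C) the functor $\bT_1N$ lies in $\QUAD$
by Proposition \ref{prop:pres}. So in cases (B) and (C) the counit at $\bT_1N$ is an
isomorphism $\bT_2I_1N\cong\bT_1N$.
\end{proof}

\subsection{Complements}
The other descriptions of $\QUAD$ given in \cite{HV} follow at once. Recall that a
Barr exact category is a regular category in which every equivalence relation is a
kernel pair, and that it is Mal'cev if every reflexive relation is an equivalence
relation.

\begin{cor}
Under the hypotheses of \textup{(C)}, a quadratic functor $F$ which preserves
filtered colimits belongs to $\QUAD$ if and only if it preserves $E$-saturated
$E$-free coequalizers. If $\C$ is Barr exact and Mal'cev, this holds if and only if
$F$ preserves reflexive coequalizers.
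\end{cor}

\begin{proof}
If $F$ preserves $E$-saturated $E$-free coequalizers, then $\epsilon_F$ is an
isomorphism by Lemma \ref{lm:detect}(2), so $F\in\QUAD$. The converse is trivial.

An $E$-saturated $E$-free coequalizer is reflexive: saturation applied to $f_0=f_1$,
for each injection $f_0\colon E\to X_0$, gives a common section of $\partial_0$ and
$\partial_1$. It remains to see that a reflexive coequalizer \eqref{eq:coeq} in a Barr
exact Mal'cev category is $E$-saturated. The image $K$ of $X_1$ in $X_0\times X_0$ is
a reflexive relation, hence the kernel pair of some morphism, and this morphism
factors through $q$. So a pair $f_0,f_1$ with $qf_0=qf_1$ defines a morphism
$E\to K$, which lifts along the regular epimorphism $X_1\to K$.
\end{proof}

\begin{rem}
The linearization $T_1$ cannot be omitted in (A), so the sense given there to the
word ``extends'' cannot be strengthened to $\bT_2I_1\cong\bT_1$. Let $\C$ be the
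category of groups and $E=\Z/2$. Put $F(G)=I/(I^3+J)$, where $I$ is the augmentation
ideal of $\Z[G]$ and $J$ is spanned by the products $(s-1)(t-1)$ with $s^2=t^2=1$.
This functor is quadratic, and $F(G)=G^{ab}$ if $G$ is generated by involutions. Hence
$\bS_2F=I_1N$ with $N=\Z/2$.

Let $G=\langle x\mid x^2\rangle\vee\langle y\rangle$, let $\zeta\colon E\to G$ send
the generator to $yxy^{-1}$, and let $a$ generate $N$. The counit $\bT_2I_1N\to F$
sends $\rho(\zeta\otimes a)$ to the class of $yxy^{-1}-x$. This class is not zero.
Indeed, $x\mapsto1+u$, $y\mapsto1+v$ defines a ring map from $\Z[G]$ to the quotient
of $\mathbb F_2\langle u,v\rangle$ by $u^2$ and the words of length three. It kills
$I^3$, it kills $J$ since every involution of $G$ is conjugate to $x$, and it sends
$yxy^{-1}-x$ to $vu-uv\neq0$. So $\bT_2I_1N$ is not linear.
\end{rem}

\end{document}
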